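# Long-Lived Localization in the Heisenberg Spin Chain with a Quasiperiodic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spin-1/2 Heisenberg chain in a strong field $W\cos(2\pi cj+\phi)$ behaves as a many-body localized system on explicit length and time scales. For most $c$ and $\phi$, all eigenstates of chains with up to $(\ln W)^{3-o(1)}$ sites are close to product states. In chains of any length, imbalance and spin glass order remain nearly maximal, and entanglement grows at most logarithmically, until the time $\exp[(\ln W)^{4-o(1)}]$. The averaged imbalance stays above an inverse power of $\ln W$ until $\exp[(\ln W)^{5-o(1)}]$ for most $c$, and until $\exp[(\ln W)^{4-o(1)}]$ for $c=\sqrt2$. No assumption on level statistics is used.

## I. Introduction

A many-body localized (MBL) system keeps a local memory of its initial state instead of thermalizing [1]. Quasiperiodic fields are a natural setting for MBL [2] and are used in cold-atom experiments [3]. For the Heisenberg chain with $c=\sqrt2$, Lee, Look, Sheng and Lim [4] found a finite-size crossing at $W\approx1.85$ that drifts upward with system size. From quenches they estimated $W_c\approx2.5$, above which they saw persistent imbalance, spin glass order and logarithmic entanglement growth. Later simulations place the crossover near $W\approx3$ and find long-range resonances [5] and signatures of slow transport [6]. Simulations leave open how far the drift goes and how long the memory lasts.

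Most rigorous results need independent randomness. They include MBL under an assumption on level attraction or with heavy-tailed weak bonds [7,8], absence of normal conduction [9], and quasi-localization until $\exp[(\ln W)^{2-o(1)}]$ [10]. For quasiperiodic chains, ground states were treated in [11], and Sun [12] obtained propagation bounds from a finite-order normal form. The longest explicit scale known to us for a cosine field is due to McDonough, Lemm and Lucas [13]. In one dimension their Lieb–Robinson bounds give MBL-like dynamics over lengths $(\ln W)^{1/2}$ and times $\exp[(\ln W)^{3/2}]$. Their condition concerns bare energy differences. Such a condition cannot reach beyond length $O(\ln W)$, because $\ell$ spins have $2^\ell$ levels in an interval of width $O(W\ell)$.

In this paper we pass that limit, raising the length exponent from $1/2$ to $3$ and the time exponent from $3/2$ to $4$, or to $5$ for the tail of the imbalance. The second-order part of every many-body energy denominator is a sum of poles with integer coefficients. By varying $\phi$ and $c$ together we isolate one pole, and deduce that a denominator of range $\ell$ vanishes to order at most about $\ell^{1/3}$. A bond lying close to its own pole is protected for even longer. Our iteration follows the Schrieffer–Wolff schemes of [7,9], and carrying higher-order transversality through such a scheme is in the spirit of [14]. Isolating one term with a Chebyshev polynomial comes from work on polynomials with bounded coefficients [15], with a planar version in [16].

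## II. Theoretical model and localization of eigenstates

We consider the open chain
$$H=\sum_{j=1}^{L-1}\mathbf S_j\cdot\mathbf S_{j+1}+W\sum_{j=1}^L\cos(2\pi cj+\phi)S_j^z,\qquad L\ge2. \tag{1}$$
Probabilities and expectations refer to a uniform phase $\phi$. Fix $0<\beta<1/20$ and write
$$\lambda=\ln W,\qquad \omega=2\pi c,\qquad \alpha=\exp(-\lambda^{\beta/2}).$$
Throughout, $W\ge W_0(\beta)$. Constants $C$ and errors $o(1)$, as $W\to\infty$, are uniform in $L$, $c$ and $\phi$.

We will construct a set $\mathcal C_W\subset[0,1]$ of measure at least $1-\lambda^{-\beta}$, independent of $L$. Since only $c \bmod 1$ matters, it contains most wave numbers in any fixed interval around $\sqrt2$.

**Theorem 1.** *Let $c\in\mathcal C_W$ and $L\le\lambda^{3-10\beta}$. With probability at least $1-\alpha$, every eigenstate of definite total $S^z$ is within $W^{-1/3}$ of an $S^z$ product state, up to a phase. Its half-chain entanglement entropy $S$ and magnetization variance $F$ are at most $W^{-1/4}$.*

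Thus a field of strength $\exp(L^{1/3+o(1)})$ localizes the whole spectrum of $L$ spins. Sections II A–C prove this, and Sec. II D treats chains of arbitrary length.

### A. Energy denominators

Fix a site $x$, relabel it $0$, and put $\theta=\phi+\omega x$. We treat two cases together. For $d=2$ the parameter is $y=(\theta,\omega)$. For $d=1$ it is $y=\theta$, with $c=\sqrt2$. We write $B(y,r)$ for the complex polydisc of radius $r$. Our scales are
$$\mu=\lambda^{1-\beta},\quad M=\lfloor\lambda^{1-2\beta}\rfloor,\quad \ell=\lambda^{(d+1)(1-3\beta)},\quad n=\lfloor\lambda^{1-2\beta}\ell\rfloor,\quad r_*=e^{-\lambda^\beta}.$$
The window $\Lambda$ consists of the sites of the chain with $|j|\le n$; note that $n\le\lambda^4$. On it,
$$h=H_\Lambda/W=h_0+V/W,\qquad h_0=\sum_j\cos\theta_j\,S_j^z,\qquad\theta_j=\theta+j\omega,$$
where $V$ is the exchange.

Expand operators in strings $P$, that is, tensor products of $1$, $Z=2S^z$, $S^+$ and $S^-$. Define
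$$\|A\|_\kappa=\sum_P|A_P|\,e^{\kappa\operatorname{diam}P},$$
where $\operatorname{diam}P$ is the diameter of the support. This dominates the operator norm. A product of two strings has total coefficient weight at most one, and disjoint strings commute. Hence
$$\|[A,A']\|_\kappa\le2\|A\|_\kappa\|A'\|_\kappa. \tag{2}$$

An off-diagonal string has a *pattern* $\tau\ne0$, with $\tau_j=\pm1$ at its factors $S_j^\pm$ and $\tau_j=0$ elsewhere. Conservation of $S^z$ gives $\sum_j\tau_j=0$. Sites with $\tau_j=0$ are *spectators*. For diagonal $D$, the *denominator* $\Delta_\tau$ is the change of $D$ under the flip $\tau$. It depends on the spectator spins.

Set $\ell_1=\ell+1$. For $d=2$ let $g=\ell^{-2/3}\lambda^{-\beta}$, $q_*=48\ell_1\sqrt g$, and
$$\mathcal B=\{\omega:\operatorname{dist}(q\omega,\pi\mathbb Z)\le2g\text{ for some integer }1\le q\le q_*\}.$$
Call $\omega$ *regular* if

1. $\mathcal B$ fills less than half of every interval of length at most $2$ centered at $\omega$;
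2. $\operatorname{dist}(q\omega,\pi\mathbb Z)\ge n^{-2}$ for $1\le q\le n$.

The set $\mathcal B$ has measure at most $8gq_*$ per period $2\pi$. By the Hardy–Littlewood maximal inequality, irregular frequencies have measure at most $Cgq_*+C/n\le C\lambda^{-3\beta/2}$.

For $d=1$ let $g=1/(10\ell_1)$. The bound $|8q^2-k^2|\ge1$ gives
$$\operatorname{dist}(q\omega,\pi\mathbb Z)\ge\pi/(7q), \tag{3}$$
so condition 2 holds, and we call this $\omega$ regular too.

Let $G_0$ be the set of real $y$ with regular $\omega$ such that $|\sum_j\tau_j\cos\theta_j|\ge r_*$ for all patterns of diameter at most $200$. Each such sum is $\operatorname{Re}[e^{i\theta_j}\Pi(e^{i\omega})]$ for some $j$ and one of finitely many nonzero integer polynomials $\Pi$ of degree at most $200$. For $d=2$, we have $|\Pi|\ge r_*^{1/2}$ outside a set of measure $Cr_*^{1/400}$. For $d=1$, we have $\Pi\neq0$ because $e^{2\pi i\sqrt2}$ is transcendental, by the Gelfond–Schneider theorem. In both cases this condition removes measure at most $C\lambda^4r_*^{1/400}$.

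**Lemma 1.** *Let $y\in G_0$ and $r_0=\exp(-1000\lambda^\beta)$. On $B(y,r_0)$ there is an analytic $A$ with $\|A\|_{\lambda/4}\le W^{-2/3}$ such that $e^Ahe^{-A}=D_0+R_0$. Here $D_0$ is diagonal, $R_0$ is off-diagonal, $\|D_0\|_{\lambda/4}\le C\lambda^4$ and $\|R_0\|_{\lambda/4}\le W^{-100}$. Every denominator of $D_0$ is within $W^{-3+o(1)}$ of*
$$\Delta^{(2)}_\tau=\sum_j\tau_j\cos\theta_j+\frac{\text{const}}W+\frac{1}{8W^2\sin(\omega/2)}\sum_j\frac{a_j}{\sin(\theta_j+\omega/2)}, \tag{4}$$
*where $a_j=\tau_j-\tau_{j+1}$, the last sum runs over the bonds of $\Lambda$, and the constant is independent of $y$.*

*Proof.* On the polydisc the bare denominators of diameter at most $200$ exceed $r_*/2$ in modulus. Replace $1/W$ by a complex variable $\zeta$ and take $A=\sum_{k=1}^{200}\zeta^kA_k$. The coefficient of $\zeta^k$ in $e^A(h_0+\zeta V)e^{-A}$ is $[A_k,h_0]+V_k$, where $V_k$ involves only the earlier generators. Obtain $A_k$ by dividing each off-diagonal string of $V_k$ by its bare denominator. This cancels those strings.

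By induction, $A_k$ and $V_k$ contain only strings of diameter at most $k$. Their norms $\|\cdot\|_0$ are bounded by fixed powers of $\lambda/r_*=W^{o(1)}$. For $|\zeta|\le W^{-1/2}$, Eq. (2) therefore bounds the conjugated operator by $C\lambda^4$ in $\|\cdot\|_{\lambda/4}$. By Cauchy's estimate, the orders above $200$ contribute at most $W^{-100}$ at $\zeta=1/W$.

With $f_j=\cos\theta_j-\cos\theta_{j+1}=2\sin(\omega/2)\sin(\theta_j+\omega/2)$, the first generator is $A_1=\sum_j(S_j^+S_{j+1}^--S_j^-S_{j+1}^+)/2f_j$. The diagonal parts of $V_1$ and $V_2$ are $\sum_jS_j^zS_{j+1}^z$ and $\sum_j(S_j^z-S_{j+1}^z)/4f_j$. This gives (4). ∎

### B. Order of vanishing of the denominators

Let $\mathcal J_M(f;y)$ be the largest modulus of a Taylor coefficient of $f$ at $y$ of total degree at most $M$.

**Lemma 2.** *If $y\in G_0$ and $\tau$ has diameter at most $\ell$, then $\mathcal J_M(\Delta_\tau^{(2)};y)\ge W^{-2-o(1)}$.*

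*Proof.* A pattern is not constant on $\Lambda$, so some $a_{j_0}\neq0$. Index the bonds with $a_j\ne0$ by $q=j-j_0$. Then $|q|\le\ell_1$ and $1\le|a_q|\le2$. Put $x_q=\theta_j+\omega/2$ and
$$\Phi(v,u)=\sum_q\frac{a_q}{\sin(x_q+v+qu)},$$
with $u=0$ if $d=1$. The poles in $v$ are $p(u)=k\pi-x_q-qu$, counted separately for each label $(q,k)$. Let $\rho$ be the least value of $|p(0)|$. Since $|f_j|\ge r_*$, we have $r_*/2\le\rho\le\pi/2$.

*Step 1: isolating a pole.* Let $u_0=\rho/16\ell_1$. We claim that for some real $|u|\le u_0$ there is a nearest pole $p_*$ such that every other pole of the same sign has $|p|\ge|p_*|+g\rho$. For $d=1$ this follows from (3).

Let $d=2$. For $|u|\le2u_0$ the poles move by at most $\rho/8$ and keep their signs. So $\varrho(u)=\min|p(u)|$ is concave, with slopes in $[-\ell_1,\ell_1]$. Put $\eta=u_0\sqrt g$ and
$$w(u)=2\varrho(u)-\varrho(u+\eta)-\varrho(u-\eta)\ge0.$$
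The total variation of $\varrho'$ is at most $2\ell_1$, so $\int_{-u_0}^{u_0}w\le2\ell_1\eta^2$. Hence $w\le g\rho/8$ on at least half of $[-u_0,u_0]$. By regularity, we can choose such a $u$ with $\omega+u\notin\mathcal B$.

Suppose a branch $|p(\cdot)|$ of slope $s$ satisfies $|p(u)|\le\varrho(u)+g\rho$. Comparing it with $\varrho$ at $u\pm\eta$ gives
$$\varrho(u+\eta)-\varrho(u)-g\rho\le s\eta\le\varrho(u)-\varrho(u-\eta)+g\rho.$$
Two such poles of the same sign therefore have $|q-q'|\le3g\rho/\eta=q_*$. They also differ by at most $g\rho\le2g$. This forces $q\neq q'$ and $\omega+u\in\mathcal B$, a contradiction. The claim follows.

*Step 2: amplifying the pole.* At this $u$, let $\Psi(v)$ be $\Phi(v,u)$ plus the combination of $1,\cos v,\sin v$ that makes $\Psi(0)=\Psi'(0)=\Psi''(0)=0$. Put
$$\xi(v)=\cot(v/2)/\cot(p_*/2).$$
We have $7\rho/8\le|p_*|\le9\rho/8$, and $p\cot(p/2)$ decreases on $(0,\pi)$. So $\xi(p_*)=1$, while all other poles in $(-\pi,\pi)$ have $\xi\in[-1,1-g/2]$.

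The Chebyshev polynomial $\Theta$ of degree $N$ for this interval is bounded by one on it, and $\Theta(1)\ge\frac12e^{N\sqrt g/2}$. We can therefore achieve $\Theta(1)\ge4\ell+9$ with
$$N=O(g^{-1/2}\ln\lambda)=o(M).$$

The function $\Psi(v)\Theta(\xi(v))/\sin^4(v/2)$ is $2\pi$-periodic and vanishes as $\operatorname{Im}v\to\pm\infty$. Its residues in one period thus sum to zero. The residues of $\Psi$ have total modulus at most $4\ell+8$, and the one at $p_*$ has modulus at least one. The factor $\sin^{-4}(p/2)$ is largest at $p_*$. The residue at $v=0$ consequently has modulus at least $\sin^{-4}(p_*/2)\ge\rho^{-4}$.

Compute that residue on the circle $|v|=\rho/4$, where $|\Theta(\xi)|\le C^N$ and $|\sin(v/2)|^{-4}\le C\rho^{-4}$. It follows that $\max|\Psi|\ge e^{-CN}$ on the circle. With $\mathcal L=\partial_v^3+\partial_v$ we have $\Psi(v)=\int_0^v[1-\cos(v-v')]\,\mathcal L\Phi(v',u)\,dv'$, so
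$$\max_{|v|\le\rho/4}|\mathcal L\Phi(v,u)|\ge e^{-CN}. \tag{5}$$

*Step 3: Taylor coefficients.* On the polydisc $|v|\le\rho/2$, $|u|\le\rho/4\ell_1$, we have $|\mathcal L\Phi|\le C\ell\rho^{-4}=e^{o(M)}$. The points in (5) lie in the polydisc of half these radii. There the Taylor terms at the origin of degree above $M-3$ sum to at most $e^{-M/2}$, which is negligible in (5). Hence some coefficient of degree at most $M-3$ has modulus at least $e^{-CN}/2M^2=W^{-o(1)}$.

Finally, $\mathcal L$ annihilates the first two terms of (4), so
$$W^{-2}\mathcal L\Phi=\mathcal L\Big[8\sin\tfrac{\omega+u}2\;\Delta_\tau^{(2)}\big(\theta+v-(j_0+\tfrac12)u,\ \omega+u\big)\Big].$$
Each coefficient on the right of degree at most $M-3$ is at most $CM^4(n+2)^M\mathcal J_M(\Delta^{(2)}_\tau;y)$ in modulus. The prefactor is $W^{o(1)}$, which proves the lemma. ∎

### C. Removal of resonances

We first turn a lower bound on Taylor coefficients into a measure estimate.

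**Lemma 3.** *Let $M'\le M$, $r\le1$ and $e^{-8\lambda^4}\le r'\le r/100$. Suppose that for each $y$ in a real parameter set $G$, the function $f$ is analytic with $|f|\le\lambda^6$ on $B(y,r)$, and $\mathcal J_{M'}(f;y)\ge W^{-5/2}$. Then, outside a subset of $G$ of measure $C\lambda^{18}r'/r$,*
$$|f|\ge W^{-3}(r')^{M'}\quad\text{on }B(y,r').$$

*Proof.* Tile the parameters by cubes of side between $r/16$ and $r/8$. In a cube meeting $G$, choose $y_0\in G$. Let $f_K$ be the Taylor polynomial at $y_0$ of degree $K=\lceil\lambda^6\rceil$. Then $|f-f_K|\le e^{-K}$ on $B(y_0,r/4)$. By Cauchy's estimate, $\mathcal J_{M'}(f_K;y)\ge\frac12W^{-5/2}$ at all points of $G$ in the cube.

Put $s=10r'$. Factorization shows that a polynomial $b$ in one variable, of degree at most $K$, satisfies $|b^{(i)}|/i!\le s^{-i}|b|$ at distance at least $Ks$ from its roots. This excludes real length at most $2K^2s$. Apply it in $\theta$ to each $\partial_\omega^jf_K$, and in $\omega$ to $f_K$. By Fubini's theorem, outside a fraction $CK^3s/r$ of the cube,
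$$|\partial_\theta^i\partial_\omega^jf_K|/(i!\,j!)\le s^{-i-j}|f_K|\quad\text{for all }i,j.$$
At the remaining points $y\in G$ we get $|f_K(y)|\ge\frac12s^{M'}W^{-5/2}$. Also, $f_K$ varies by at most $(0.9^{-2}-1)|f_K(y)|<|f_K(y)|/4$ on $B(y,r')$. The error $e^{-K}$ is negligible. ∎

Next we show that dividing by denominators preserves locality.

**Lemma 4.** *Let $D$ be diagonal with $\|D\|_{\kappa+1}\le\lambda^5$, $\kappa\ge0$. Suppose the patterns of an off-diagonal $R$ have diameter at most $m$, and their denominators have modulus at least $\delta\in(0,1]$ for all spectator spins. Then $[A,D]=-R$ has a solution with*
$$\|A\|_\kappa\le C2^m\lambda^{10}\delta^{-3}\|R\|_\kappa.$$

*Proof.* Write $R=\sum_\tau X_\tau R_\tau$, where $X_\tau$ is the product of the raising and lowering operators and $R_\tau$ is a function of the spectators. Take $A=\sum_\tau X_\tau R_\tau/\Delta_\tau$.

Fix $\tau$, and let $I$ be the smallest interval containing its flips. Expand a function of the spectators in $Z$-strings. Let $|\cdot|_\kappa$ be the sum of the moduli of its coefficients, weighted by $e^{\kappa(i+j)}$ when the string protrudes from $I$ by $i$ sites on the left and $j$ on the right. This norm is submultiplicative, and $\|X_\tau b\|_\kappa=e^{\kappa\operatorname{diam}I}|b|_\kappa$. It suffices to bound $|1/\Delta_\tau|_\kappa$. Only strings of $D$ that meet a flip contribute to $\Delta_\tau$, so $|\Delta_\tau|_{\kappa+1}\le2\lambda^5$.

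Let $\Delta^{i,j}$ be $\Delta_\tau$ with all spins beyond these distances set to $+1$. It still has modulus at least $\delta$. Its differences in $i$, in $j$, and in both are bounded by $C\lambda^5$ times $e^{-(\kappa+1)i}$, $e^{-(\kappa+1)j}$ and $e^{-(\kappa+1)(i+j)}$, respectively. The discrete quotient rule bounds the mixed difference of $1/\Delta^{i,j}$ by
$$C\lambda^{10}\delta^{-3}e^{-(\kappa+1)(i+j)}.$$
Here no difference is taken in an index that equals zero, and these terms sum to $1/\Delta_\tau$. Each depends on at most $m+1+i+j$ spins. By Parseval's identity, its coefficients have total modulus at most $2^{(m+1+i+j)/2}$ times its supremum. The weighted sum over $i,j$ converges because $\sqrt2<e$. ∎

At real parameters all our generators are anti-Hermitian. We now iterate, with
$$\varepsilon_k=W^{-100(3/2)^k},\quad m_k=\mu^{-1}\ln(1/\varepsilon_k),\quad r_k=e^{-10m_k},\quad\kappa_k=\lambda/4-k\mu.$$
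We stop at the first index $k_*$ with $m_{k_*}>\ell$. Since $k_*=O(\ln\lambda)$, all $\kappa_k$ exceed $\kappa+1$, where from now on $\kappa=\lambda/5$.

Assume that for $y\in G_k$ we have conjugated $h$ to $D_k+R_k$, analytically on $B(y,r_k)$, with
$$\|D_k\|_{\kappa_k}\le\lambda^5,\qquad\|R_k\|_{\kappa_k}\le\varepsilon_k,\qquad\|D_i-D_{i-1}\|_{\kappa_i}\le\varepsilon_i\quad(1\le i\le k).$$
Lemma 1 starts the induction. Because $M/\mu\to0$, we have $r_i^{-M}=\varepsilon_i^{-o(1)}$. Cauchy's estimate then gives, for every denominator of $D_k$,
$$\mathcal J_M(\Delta_\tau-\Delta_\tau^{(2)};y)\le W^{-3+o(1)}r_0^{-M}+\sum_{i=1}^k2\varepsilon_ir_i^{-M}\le W^{-3+o(1)}. \tag{6}$$
By Lemma 2, $\mathcal J_M(\Delta_\tau;y)\ge W^{-5/2}$ whenever $\tau$ has diameter at most $\ell$.

Let $k<k_*$. Consider all patterns of diameter at most $m_k$, with the spectators farther than $m_k$ from $I$ set to $+1$. There are at most $C\lambda^416^{m_k}$ such denominators. Apply Lemma 3 to each, with $r=r_k$ and $r'=r_{k+1}$. This defines $G_{k+1}\subset G_k$ and removes measure at most
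$$C\lambda^{22}16^{m_k}e^{-5m_k}\le e^{-m_k}.$$
The distant spectators change a denominator by at most $4\lambda^5e^{-\kappa m_k}\le\varepsilon_k$. So for $y\in G_{k+1}$, all denominators of diameter at most $m_k$ satisfy
$$|\Delta_\tau|\ge W^{-3}r_{k+1}^M-\varepsilon_k\ge\varepsilon_k^{1/20}\quad\text{on }B(y,r_{k+1}). \tag{7}$$

Split $R_k=R'+R''$, where $R'$ contains these patterns. Then $\|R''\|_{\kappa_{k+1}}\le e^{-\mu m_k}\varepsilon_k=\varepsilon_k^2$. Lemma 4 gives $A$ with $[A,D_k]=-R'$ and $\|A\|_{\kappa_{k+1}}\le\varepsilon_k^{4/5}$. Moreover,
$$e^A(D_k+R_k)e^{-A}-D_k=R''+\sum_{j\ge1}\operatorname{ad}_A^j\Big(\frac{R_k}{j!}-\frac{R'}{(j+1)!}\Big). \tag{8}$$
By (2), the right side has norm at most $\varepsilon_k^2+8\varepsilon_k^{9/5}\le\varepsilon_{k+1}$. Adding its diagonal part to $D_k$ and calling the rest $R_{k+1}$ closes the induction.

For real $y\in G_{k_*}$ we have obtained a unitary $U$ with
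$$UhU^\dagger=D+R,\qquad\|D\|_{\kappa+1}\le\lambda^5,\qquad\|R\|_{\kappa}\le\varepsilon:=\varepsilon_{k_*}\le e^{-\mu\ell}. \tag{9}$$
It is a product of exponentials whose generators satisfy $\sum\|A\|_\kappa\le W^{-1/2}$.

Section II D removes one more set, of measure at most $e^{-n}$, which we count here. There are at most $(n+1)^2$ possible windows. Apart from irregular frequencies, the total removed measure is at most $r_*^{1/500}$. For $d=1$, the excluded phases therefore have probability below $\alpha$. For $d=2$, let $\mathcal C_W$ consist of the $c$ with regular $\omega$ for which this holds in every window. By Markov's inequality, its measure is at least $1-C\lambda^{-3\beta/2}-Cr_*^{1/500}/\alpha\ge1-\lambda^{-\beta}$.

*Proof of Theorem 1.* Take $d=2$. The window is the whole chain, and $m_{k_*-1}>2\ell/3>L$. By (7), the levels of $D$ in each magnetization sector are separated by at least $\frac12\varepsilon^{1/30}$, which is far larger than $\|R\|$. The eigenvectors of $D+R$ are thus within $C\varepsilon^{29/30}$ of basis vectors. Also $\|U-1\|\le W^{-1/2}$, which gives the first claim. Fannes' continuity inequality gives $S\le CW^{-1/3}(L+\lambda)$, and directly $F\le CL^2W^{-1/3}$. ∎

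### D. Time evolution of quantum states

For an initial $S^z$ product state, the imbalance and spin glass order of [4] are
$$I(t)=\frac4L\sum_j\langle S_j^z(0)S_j^z(t)\rangle,\qquad\chi(t)=\frac1L\sum_{i,j}\langle S_i^z(t)S_j^z(t)\rangle^2.$$

**Theorem 2.** *Let $c\in\mathcal C_W$ and $T_1=\exp(\lambda^{4-11\beta})$. For every $L$ and every site $x$, with probability at least $1-\alpha$, the following hold for all $|t|\le T_1$.*

*(a) $\|S_x^z(t)-S_x^z\|\le W^{-1/3}$.*

*(b) Any pure state that is initially a product across the bond $(x,x+1)$ has entanglement entropy $S(t)\le C[1+\ln(1+|t|)/\ln W]$ across it.*

*Consequently, for every initial $S^z$ product state, the infima of $I(t)$ and of $16\chi(t)/L$ over $|t|\le T_1$ have expectation at least $1-3\alpha$.*

*Proof.* Define $\|O\|'_\kappa$ like $\|O\|_\kappa$, but with site $0$ added to each support. As in (2), $\|[A,O]\|'_\kappa\le2\|A\|_\kappa\|O\|'_\kappa$. Let $O$ be $S_0^z$ or $S_0^z-S_1^z$, and let $\tilde O=U^\dagger OU$. Then $\|\tilde O\|'_\kappa\le W$ and $\|\tilde O-O\|\le2W^{-1/2}$. The strings of $\tilde O$ that reach the sites $\pm n$ have total weight at most $We^{-\kappa n}$. Only they can fail to commute with $H-H_\Lambda$. Hence
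$$\|O(t)-O\|\le4W^{-1/2}+W|t|\big(\|[UhU^\dagger,O]\|+Ce^{-\kappa n}\big). \tag{10}$$
For $O=S_0^z$ the commutator is at most $\varepsilon$. Since $\kappa n\ge\mu\ell=\lambda^{4-10\beta}$, part (a) follows.

For (b), let $|O|_\pi$ be the infimum of $\sum_i\|O_i\|\|O_i'\|$ over decompositions $O=\sum_iO_i\otimes O_i'$ across the cut. This norm is submultiplicative and is at most $\|O\|_0$ for operators on the window. Applied to a product state, $O$ produces Schmidt coefficients whose sum is at most $|O|_\pi$. As $S$ is bounded by the Rényi entropy of order $1/2$,
$$S(t)\le2\ln|e^{-iHt}|_\pi.$$

Put $b=\lceil6+6\ln(1+|t|)/\lambda\rceil$, which is less than $n/2$. Write $UHU^\dagger=H_1+H_2$, where $H_2$ collects three kinds of terms:

- the remainder $WR$;
- the strings of $WD$ that cross the cut and have diameter above $b$;
- the strings of the conjugated bonds joining $\Lambda$ to the rest of the chain that reach farther than $n/2$ into $\Lambda$.

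Using the norm $\|\cdot\|'_\kappa$ anchored at the edges for the last kind, we get
$$|H_2|_\pi\le W\varepsilon+W\lambda^5e^{-\kappa b}+Ce^{-\kappa n/2}.$$
Thus $4^b|t||H_2|_\pi\le1$. The operator $H_1$ conserves the $2b$ spins $Z_j$ nearest the cut. Once they are fixed, it is a sum of a left and a right part. So $|e^{-iH_1s}|_\pi\le4^b$ for all $s$. The Dyson series gives
$$|e^{-i(H_1+H_2)t}|_\pi\le4^b\exp(4^b|t||H_2|_\pi)\le e\,4^b.$$
Since $|U|_\pi$ and $|U^\dagger|_\pi$ are at most $2$, part (b) follows.

Finally, let $\nu$ be the fraction of sites where (a) fails, so that $\mathbb E\nu\le\alpha$. Then $I(t)\ge1-2W^{-1/3}-2\nu$ and $16\chi(t)/L\ge1-8W^{-1/3}-2\nu$. ∎

Part of the memory survives much longer. Let $\bar I(t)$ be the average of $I(t)$ over all $2^L$ initial $S^z$ product states.

**Theorem 3.** *Let $T_2=\exp(\lambda^{5-12\beta})$ if $c\in\mathcal C_W$, and $T_2=\exp(\lambda^{4-9\beta})$ if $c=\sqrt2$. For every $L$ and $0<T\le T_2$,*
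$$\mathbb E\,\frac1{T^2}\int_0^T\!\!\int_0^T\bar I(t-t')\,dt\,dt'\ \ge\ \frac1{5(\ln W)^{12}}.$$

*Proof.* Take $d=2$ or $d=1$, respectively. Consider a bond $(0,1)$ and the parameters $y\in G_{k_*}$ with
$$\theta+\omega/2\in[n^{-3},2n^{-3}]\pmod{2\pi}. \tag{11}$$
By regularity, all other bonds of the window have $|\sin(\theta_j+\omega/2)|\ge n^{-2}/C$. Since $(\partial^3+\partial)(1/\sin)=-6\cos/\sin^4$, every pattern with $\tau_0\neq\tau_1$ satisfies
$$|(\partial_\theta^3+\partial_\theta)\Delta_\tau^{(2)}|\ge W^{-2}(n^{12}/C-Cn^9)\ge W^{-2},$$
whatever its diameter. By (6), the corresponding denominators of $D$ have $\mathcal J_3\ge W^{-5/2}$.

Apply Lemma 3 to these at most $4^{2n+1}$ functions, with $M'=3$, $r=r_{k_*}\ge e^{-15\ell}$ and $r'=e^{-8n}$. After removing measure at most $e^{-n}$, they all have modulus at least $e^{-25n}$. The factor in Lemma 4 is then at most $\Gamma=e^{77n}$. Because $\mu\ell\ge\lambda^\beta n$, we have $\Gamma\varepsilon\le\varepsilon^{1/2}$.

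Let $Q=S_0^z-S_1^z$. Write $R=Y+R'$, where $R'$ contains the patterns with $\tau_0\ne\tau_1$, so that $[Y,Q]=0$. Solve $[A,D]=-R'$ and conjugate. As in (8), the result is $D+Y$ plus a correction of norm at most
$$8\Gamma\|R'\|_\kappa(\|Y\|_\kappa+\|R'\|_\kappa)\le\tfrac12\|R'\|_\kappa.$$
Split the correction in the same way and repeat, keeping $D$ and $\kappa$ fixed. Each step at least halves $\|R'\|_\kappa$ and does not increase $\|Y\|_\kappa+\|R'\|_\kappa$. The new generators have total norm at most $2\Gamma\varepsilon$.

In the limit we obtain a unitary $U$, still with $\sum\|A\|_\kappa\le W^{-1/2}$, such that $[UhU^\dagger,Q]=0$. Equation (10) now gives
$$\|Q(t)-Q\|\le W^{-1/3}\quad\text{for }|t|\le e^{\lambda n/6}.$$
This range contains $[0,T_2]$. Each bond has this property with probability at least $n^{-3}/2\pi-\alpha\ge\lambda^{-12}$.

Put $\bar S_j=T^{-1}\int_0^TS_j^z(t)\,dt$ and let $\operatorname{tr}$ be the normalized trace. The double time average in the theorem equals $(4/L)\sum_j\operatorname{tr}\bar S_j^2$, a sum of nonnegative terms. Since $\operatorname{tr}Q^2=1/2$, a bond with the above property has
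$$\operatorname{tr}\bar S_0^2+\operatorname{tr}\bar S_1^2\ge\tfrac12\big(2^{-1/2}-W^{-1/3}\big)^2\ge\tfrac15.$$
Each site belongs to at most two bonds. The expectation is therefore at least $\frac4L\cdot\frac{L-1}{10}\lambda^{-12}\ge\lambda^{-12}/5$. ∎

## III. Summary and Discussions

We have proved strong-field versions of the signatures of localization observed in [4], for the unmodified Heisenberg interaction and a pure cosine field. For most wave numbers, the field needed to localize all eigenstates grows at most as $\exp(L^{1/3+o(1)})$. Imbalance and spin glass order persist, with at most logarithmic entanglement growth, until $\exp[(\ln W)^{4-o(1)}]$, uniformly in the system size and at all energies. The imbalance cannot decay to zero on average before $\exp[(\ln W)^{5-o(1)}]$.

These results do not prove localization at infinite time in an infinite chain, and so do not show that $W_c$ is finite. The threshold $W_0$ is far above the fields used in simulations. Theorems 1 and 2 concern most wave numbers, while Theorem 3 also covers the particular value $c=\sqrt2$.

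The exponents come from one balance. A denominator of range $\ell$ vanishes to order at most about $\ell^{1/3}$, and the iteration tolerates orders up to about $\ln W$. It would be interesting to know whether higher orders of the energy shift prevent such flat denominators at all ranges, which would be a step toward a true MBL phase in this model.
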